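\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Sharp estimates for the density of a nonlinear Landau process}
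\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the transition density of the nonlinear diffusion associated with the spatially homogeneous Landau equation. For Maxwellian molecules we determine it up to a multiplicative constant: it is comparable to one explicit function, uniformly in the initial and final velocities and in all times bounded away from zero. As a consequence, solutions with compactly supported initial data become strongly log-concave in finite time. The proof rests on a two-sided estimate for a Feynman--Kac kernel on the sphere, obtained from barriers built on the rotation group. For the generalized Maxwellian molecules of Gu\'erin, M\'el\'eard and Nualart, we prove upper and lower Gaussian bounds of the same form for all positive times. In both results the initial law is any law of finite energy other than a Dirac mass.
\end{abstract}

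\noindent{\it AMS subject classifications:} Primary: 60H30, 35K08; Secondary: 82C31, 82C40.

\smallskip
\noindent{\it Key words and phrases.} Nonlinear Landau process, sharp density estimates, Feynman--Kac kernel, rotation group, log-concavity.

\section{Introduction}

This paper is concerned with the nonlinear Landau process, which describes the velocity of a tagged particle in the spatially homogeneous Landau equation. At a large velocity $v$, its diffusion matrix is of order one in the radial direction and of order $|v|^2$ in the other directions. The matrix also degenerates at time zero when the initial law is carried by a line. The classical Gaussian estimates therefore do not cover the transition density $f_x(t,v)$.

Villani \cite{V} obtained Maxwellian lower bounds for the solutions of the equation with Maxwellian molecules. Gu\'erin, M\'el\'eard and Nualart \cite{GMN} bounded $f_x(t,v)$ from both sides on finite time intervals, for generalized Maxwellian molecules. Their upper bound is Gaussian in $\ln|v|$, and the constants of their lower bound depend on $v$. For true Maxwellian molecules, Delarue, Menozzi and Nualart \cite{DMN} wrote the process as the product of a Brownian rotation and a conditionally Gaussian process. They deduced bounds with exponential factors $e^{-CI}$ and $e^{-I/C}$, for an explicit cost $I$, when the initial law is not carried by a line. They also treated compactly supported laws on a line in short time. In both papers the quotient of the upper bound by the lower bound is unbounded.

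Our first aim is to close this gap for Maxwellian molecules. We give an explicit function $G$ such that
$$
C^{-1}G(t,x,v)\le f_x(t,v)\le C\,G(t,x,v)\qquad\text{for all }x,v\in\R^d\text{ and }t\ge t_0 .
$$
This is the precision reached by Nowak, Sj\"ogren and Szarek \cite{NSS} for the heat kernel of the sphere. The function $G$ contains the exact Gaussian exponent, a second exponential term which is linear in the velocity and depends on its direction, and the exact algebraic factors. This is enough to bound the logarithmic derivatives of order at least two uniformly in the velocity, for compactly supported initial data.

We start from the factorization of \cite{DMN} and reduce the problem to a Feynman--Kac kernel on the sphere, with a large quadratic potential which decays in time. This is a time-dependent version of the quantum Neumann model \cite{BT}. In general the potential has two wells, and the passage between them must be estimated up to a constant. We do this with barriers in the spirit of the WKB constructions of Helffer and Sj\"ostrand \cite{HS}. They become explicit after lifting to $SO(d)$, where the relevant gradient flow is the Riccati flow studied by Dynnikov and Veselov \cite{DV}.

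Our second aim is to obtain bounds of matching form in the full setting of \cite{GMN}, for all $t>0$ and without any non-degeneracy hypothesis. Here we use the classical method of Harnack chains, in sets adapted to the diffusion matrix. As in \cite{DM}, the Gaussian is centered on a deterministic flow.

Section 2 presents the process and the results. The kernel on the sphere is estimated in Section 3. Section 4 treats Maxwellian molecules and Section 5 the general case.

\medskip
The letters $c,C$ denote positive constants which may vary, and $F\asymp F'$ means $cF'\le F\le CF'$, for numbers or symmetric matrices. The invariant measures of spheres and rotation groups have mass one. We write $^*$ for transposition, $\|\cdot\|$ for the operator norm, $\mathbb B$ for the closed unit ball and $\hat z=z/|z|$, with $\hat 0=e_d$.

\section{The nonlinear Landau process and the main results}

\subsection{The nonlinear Landau process}

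Let $d\ge2$ and $n=d-1$. Put $E_{ij}=e_ie_j^*-e_je_i^*$ and
$$
a_0(z)=|z|^2I-zz^*,\qquad a(z)=h(|z|^2)\,a_0(z),\qquad b(z)=-n\,h(|z|^2)\,z .
$$
Let $(W^{ij})_{i<j}$ be independent white noises on $[0,1]\times\R_+$, and let $X_0$ be an independent random vector with law $P_0$.

\begin{defi}
A nonlinear Landau process is a solution of
\begin{equation}\label{sde}
dX_t=\sum_{i<j}\int_0^1\sqrt{H_t(\alpha)}\,E_{ij}(X_t-Y_t(\alpha))\,W^{ij}(d\alpha,dt)+\int_0^1b(X_t-Y_t(\alpha))\,d\alpha\,dt,
\end{equation}
where $H_t(\alpha)=h(|X_t-Y_t(\alpha)|^2)$ and $Y$ is a process on $([0,1],d\alpha)$ with the same law as $X$.
\end{defi}

Since $\sum_{i<j}E_{ij}z(E_{ij}z)^*=a_0(z)$, this is the equation of \cite{G,GMN} with a particular square root of $a$. The law of $X$ does not depend on this choice. We make two hypotheses.

\medskip
(H1): {\it $P_0$ has a finite second moment and is not a Dirac mass.}

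\medskip
(H2): {\it $0<m\le h\le M$, and $b$ is smooth with bounded derivatives.}

\medskip
Maxwellian molecules correspond to $h\equiv1$. The coefficients of \eqref{sde} are Lipschitz, so the usual fixed point argument gives a square integrable solution, unique in law (cf.\ \cite{G}). Its mean and energy are constant. Translations and dilations do not change $m$, $M$ or $\|\nabla b\|_\infty$, so we assume from now on that
$$
\E[X_0]=0,\qquad \E[|X_0|^2]=1 .
$$
Let $P_t$ be the law of $X_t$ and $\Sigma_t$ its covariance matrix. Set $\Lambda_t=I-\Sigma_t$, $\bar a(t,\cdot)=a*P_t$ and $\bar b(t,\cdot)=b*P_t$.

\begin{lem}\label{cov}
We have $\Lambda_t\asymp\Lambda_0+(t\wedge1)I$ and $\bar a(t,v)\asymp a_0(v)+\Lambda_t$. If $h\equiv1$, then $\Sigma_t=I/d+e^{-2dt}(\Sigma_0-I/d)$.
\end{lem}

\begin{proof}
Let $D$ be the difference of two independent copies of $X_t$. It\^o's formula gives $\dot\Sigma_t=\E[h(|D|^2)(|D|^2I-d\,DD^*)]$. This yields the last formula, which is in \cite{V}. For a unit vector $\xi$, the function $l(t)=\xi\cdot\Lambda_t\xi=\frac12\E[|D|^2-(D\cdot\xi)^2]$ satisfies $l\le1$ and $2mn-2dMl\le\dot l\le2Mn$. This proves the first claim. The second follows from $a_0*P_t=a_0+\Lambda_t$.
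\end{proof}

In the sequel $X$ is the solution of \eqref{sde} started from a point $x\in\R^d$, the process $Y$ being unchanged. The coefficients $\bar a,\bar b$ and their derivatives in $v$ are continuous, and $\bar a$ is elliptic for $t>0$. By interior regularity for Fokker--Planck equations (see \cite{BKR}), $X_t$ has a density $f_x(t,\cdot)$, which for $t>0$ is a classical solution of
\begin{equation}\label{fp}
\partial_tf=\tfrac12\dv(\bar a\nabla f-\bar bf).
\end{equation}
This is the conditional density of \cite{GMN}, and $f(t,v)=\int f_x(t,v)P_0(dx)$ is the solution of the Landau equation.

The next lemma extends the factorization of \cite{DMN} to variable $h$. Put $\bar h_t=\int_0^1H_t\,d\alpha$ and
$$
d\cM_t=\sum_{i<j}E_{ij}\int_0^1\sqrt{H_t}\,W^{ij}(d\alpha,dt),\qquad
d\cN_t=\sum_{i<j}\int_0^1\sqrt{H_t}\,E_{ij}Y_t\,W^{ij}(d\alpha,dt).
$$

\begin{lem}\label{fact}
Let $dZ_t=d\cM_tZ_t-\frac n2\bar h_tZ_t\,dt$, with $Z_0=I$. Then $Z_t\in SO(d)$, and $\tilde X_t=Z_t^*X_t$ satisfies
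\begin{equation}\label{tildeX}
d\tilde X_t=-Z_t^*d\cN_t-\tfrac n2\bar h_t\tilde X_t\,dt .
\end{equation}
Moreover $d\langle\cN\rangle_t\le M\Lambda_t\,dt$, with $d\langle\cN\rangle_t=\Lambda_t\,dt$ if $h\equiv1$.
\end{lem}

\begin{proof}
We have $dX=d\cM\,X-d\cN+\bar b\,dt$. Since $\sum_{i<j}E_{ij}^2=-nI$, the covariations are $d\cM\,d\cM=-n\bar hI\,dt$ and $d\cM\,dX=\bar b\,dt$. Apply It\^o's formula to $Z^*Z$ and $Z^*X$. Finally $d\langle\cN\rangle_t=\int_0^1H_t\,a_0(Y_t)\,d\alpha\,dt$.
\end{proof}

We shall use the parabolic Harnack inequality of \cite{AS} in the following form. Let $\mathcal O$ be a connected open set, and let $F\ge0$ solve $\partial_sF=\dv(\mathsf A\nabla F)+\mathsf B\cdot\nabla F+\mathsf CF$ in $(-\frac12,2)\times\mathcal O$, with $\mathsf A\asymp I$ and $\mathsf B,\mathsf C$ bounded. Then $\sup F(0,\cdot)\le C\inf F(1,\cdot)$ on each compact subset of $\mathcal O$. The constant depends only on the sets and on the bounds of the coefficients.

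\subsection{The main results}

We first define the function $G$. Choose an orthonormal basis in which
$$
\Sigma_0=\lambda_*I+Q^2,\qquad Q=\mathrm{diag}(q_1,\dots,q_d),\qquad q_1\ge\dots\ge q_d=0 .
$$
Let $r$ be the rank of $Q$, and $\nu=r(2n-r)/4$. For $z\in\R^d$, let $\mu_1\ge\dots\ge\mu_n\ge|\mu_d|$ be such that the $\mu_i^2$ are the eigenvalues of $Q^2+zz^*$ and $\mu_dz_d\ge0$. For $\rho\ge0$ set
\begin{align*}
A(\rho,z)&=(1+\rho|z|)^{n/2}\,e^{\rho(\mu_1+\dots+\mu_d-|z|-\tr Q)}\prod_{i<j}(1+\rho\mu_i+\rho\mu_j)^{-1/2},\\
B(\rho,z)&=\prod_{i=1}^n\frac{(1+\rho q_i+\rho\mu_d)(1+\rho\mu_i)}{(1+\rho\mu_i+\rho\mu_d)(1+\rho q_i)} .
\end{align*}
With $\rho_t=e^{-(d+1)t/2}\rho$, set also
\begin{align*}
N_t(\rho)&=(1+\rho)^{2\nu}\Big(\frac{1+\rho_t}{1+\rho}\Big)^{\frac{\nu d}{d+1}}\exp\Big(-\frac{\rho-\rho_t}{d+1}\tr Q\Big),\\
S_t&=\frac1d\Big(e^{nt}-1+\frac{1-e^{-(d+1)t}}{d+1}\tr Q^2\Big).
\end{align*}
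Given $t,x,v$, put $y=e^{nt/2}v$ and $\rho=\big||y|-|x|\big|/S_t$, and define
\begin{equation}\label{G}
G(t,x,v)=\frac{e^{-S_t\rho^2/2}\,N_t(\rho)}{(1+|x||y|/S_t)^{n/2}}\sum_\pm A(\rho,\pm x)\,A(\rho_t,\pm e^{dt}v)\,B(\rho_t,\pm e^{dt}v)^{d/2}.
\end{equation}

For general $h$, let $\vartheta_t$ be the flow of $\dot z=\frac12b(z)$. For $\ell>0$ define
\begin{align*}
\cE_\ell&=\ell\,\big(\Lambda_0+(\ell\wedge1)^2I\big)^{1/2}\,\mathbb B,\\
\cB_\ell(z)&=\{U(z+w):\ U\in SO(d),\ \|U-I\|\le\ell,\ w\in\cE_\ell\},
\end{align*}
and let $\delta(z,v)=\inf\{\ell:v\in\cB_\ell(z)\}$. Let $\lambda$ be the smallest eigenvalue of $\Lambda_0$. It vanishes exactly when $P_0$ is carried by a line. Put
$$
V(\tau,z)=\tau^{d/2}(1+|z|)^{n}\Big(\tau+\lambda+\frac{z\cdot\Lambda_0z}{1+|z|^2}\Big)^{1/2}.
$$

\begin{thm}\label{main}
Assume {\rm(H1)} and {\rm(H2)}.
\begin{itemize}
\item[\rm(a)] Let $h\equiv1$ and $t_0>0$. There is $C=C(d,\Sigma_0,t_0)$ such that, for all $t\ge t_0$ and $x,v\in\R^d$,
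$$
C^{-1}G(t,x,v)\le f_x(t,v)\le C\,G(t,x,v).
$$
\item[\rm(b)] For any $h$, there is $C=C(d,m,M,\|\nabla b\|_\infty)$ such that, for all $t>0$ and $x,v\in\R^d$, with $\tau=t\wedge1$ and $z=\vartheta_t(x)$,
$$
\frac1{C\,V(\tau,z)}\exp\Big(-C\,\frac{\delta(z,v)^2}\tau\Big)\le f_x(t,v)\le\frac C{V(\tau,z)}\exp\Big(-\frac{\delta(z,v)^2}{C\tau}\Big).
$$
\end{itemize}
\end{thm}

Integrating (a) against $P_0$ determines the solution of the Landau equation up to a constant. It also gives the following result.

\begin{cor}\label{logc}
Let $h\equiv1$, let $P_0$ have compact support, and put $T_t=e^{-nt}S_t$. For $k\ge1$ and $t_0>0$, there is $C$ such that
$$
\sup_{v\in\R^d}\Big|\nabla^k\Big(\ln f(t,v)+\frac{|v|^2}{2T_t}\Big)\Big|\le Ce^{-knt/2},\qquad t\ge t_0 .
$$
In particular $-\nabla^2\ln f(t,\cdot)\to dI$ uniformly on $\R^d$, and $f(t,\cdot)$ is strongly log-concave for all large $t$.
\end{cor}

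For the heat equation, eventual log-concavity was proved by Lee and V\'azquez \cite{LV}. For the Landau equation in dimension three, Feng, Liu and Wang \cite{FLW}, extending \cite{CFGJW}, proved $|\nabla^k\ln f|\le C(1+t+|v|^2)^{k/2}$ for a class of smooth positive initial data.

\begin{rem}
If $\lambda>0$, then $\cE_\ell$ is comparable to $\ell\mathbb B$ and, with constants depending on $\lambda$,
$$
\delta(z,v)\asymp\big||v|-|z|\big|+\frac{|v-z|}{1+|v|+|z|}.
$$
Thus (b) replaces the log-normal upper bound of \cite{GMN} by a Gaussian one. It also removes the dependence of the constants on $v$ and on the time horizon. If $\lambda=0$ and $x$ lies on the line carrying $P_0$, then (b) gives $f_x(t,x)\asymp t^{-(d+1)/2}$ as $t\to0$, as found in \cite{DMN} for constant $h$. An upper bound of order $t^{-d/2}$ therefore requires $\lambda>0$.
\end{rem}

\begin{rem}
The constant in (a) is not uniform as $t_0\to0$. In that limit, and for non-constant $h$, we prove only (b), where the constants in the two exponentials differ.
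\end{rem}

\section{A Feynman--Kac kernel on the sphere}

In Sections 3 and 4 the constants depend on $d$, $Q$ and $t_0$. We put
$$
p=\frac d2,\qquad\kappa=\frac{d+1}2,\qquad\rho_s=e^{-\kappa s}\rho .
$$
On the sphere $\mathbb S^n$, with Laplacian $\Delta=\sum_{i<j}(E_{ij}\theta\cdot\nabla)^2$, consider
$$
\cH_s=\tfrac12\Delta-\tfrac12\rho_s^2|Q\theta|^2+\tfrac12\rho_s\tr Q .
$$
Solutions of $\partial_su=\cH_su$ are called forward, and solutions of $\partial_sw=-\cH_sw$ backward. The product $\langle u,w\rangle=\int u_sw_s$ does not depend on $s$. Let $k_\rho(s,\theta;t,\theta')$ be the fundamental solution.

For $U\in SO(d)$, let $U_{[r]}$ be its upper left $r\times r$ block, and set
$$
g(U)=\tr Q(I-U)\ge0,\qquad J(U)=2^{-r}\det(I+U_{[r]})\in[0,1].
$$
Let $\cA F(\theta)$ be the average of $F$ over the fibre $\{U:Ue_d=\theta\}$, and define
$$
\Phi_\rho=\cA[e^{-\rho g}],\qquad\Psi_\rho=\cA\Big[e^{-\rho g}\Big(J+\frac1{1+\rho}\Big)^p\Big].
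$$

\begin{prop}\label{kernel}
For all $t\ge t_0$, $\rho\ge0$ and $\theta,\theta'\in\mathbb S^n$,
$$
k_\rho(0,\theta;t,\theta')\asymp(1+\rho)^{2\nu}\Big(\frac{1+\rho_t}{1+\rho}\Big)^{\frac{\nu d}{d+1}}\sum_\pm\Phi_\rho(\pm\theta)\,\Psi_{\rho_t}(\pm\theta').
$$
\end{prop}

If $r=0$ both sides are of order one. We assume $r\ge1$ in the rest of this section.

\subsection{Two functions on the rotation group}

Let $D_{ij}F(U)=\frac d{ds}F(Ue^{sE_{ij}})|_{s=0}$ and $\nabla=(D_{ij})_{i<j}$. Put
$$
\cD=\frac12\sum_{i\le n}D_{id}^2+\sum_{i<j\le n}D_{ij}^2,\qquad g_*(\theta)=\min\{g(U):Ue_d=\theta\}.
$$
The function $g_*$ is continuous. Let $\sigma_i=I-2e_ie_i^*$. The functions $g$, $J$ and $\cD J$ are invariant under conjugation by each $\sigma_i$. They are also invariant under left multiplication by $SO(d-r)$, acting on the last coordinates. Hence $g_*$, $\Phi_\rho$ and $\Psi_\rho$ are even in each of $\theta_1,\dots,\theta_n$, and invariant under $SO(d-r)$. If $r<n$, they are therefore even functions of $\theta$.

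\begin{lem}\label{geom}
\begin{itemize}
\item[\rm(i)] We have $-\nabla g\cdot\nabla J=gJ$, and
$$
1-J\le Cg,\qquad|\cD J+\nu J|\le Cg,\qquad|\nabla J|^2\le CgJ .
$$
\item[\rm(ii)] We have $g_*(-\theta)\le g_*(\theta)+2q_n$. If $J(U)=0$, then $g(U)\ge g_*(-Ue_d)+2q_r$.
\item[\rm(iii)] There are $\eta_0,c_1,C_1>0$ such that $\cD J+\nu J\ge(c_1-C_1J^2)g$ on the set $\mathcal U=\{U:g(U)\le g_*(Ue_d)+\eta_0\}$.
\item[\rm(iv)] Both $\Phi_\rho$ and $\Psi_\rho$ lie between $c(1+\rho)^{-C}e^{-\rho g_*}$ and $Ce^{-\rho g_*}$. If $r<n$, then $\Psi_\rho\asymp\Phi_\rho$. For fixed $L$, if $\rho\ge1$ and $|\theta-e_d|^2\le L/\rho$, then $\Phi_\rho(\theta)\asymp\Psi_\rho(\theta)\asymp\rho^{-\nu+r/4}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $D_{ij}g=(QU)_{ij}-(QU)_{ji}$, so the flow of $-\nabla g$ is $\dot U=Q-UQU$. The block $\mathsf U=U_{[r]}$ satisfies the same equation, with $Q$ replaced by its block. Along the flow,
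$$
\dot J/J=\tr\big[(I+\mathsf U)^{-1}(Q-\mathsf UQ\mathsf U)\big]=\tr Q(I-\mathsf U)=g .
$$
For $i<j$, $J(e^{sE_{ij}})$ equals $\cos^2(s/2)$ if $i\le r$, and $1$ otherwise. The number of pairs $i<j\le n$ with $i\le r$ is $rn-r(r+1)/2=2\nu-r/2$. Thus $\cD J(I)=-\nu$. By the invariances above, $1-J$ and $\cD J+\nu J$ vanish with their gradients on $SO(d-r)$. On the other hand,
\begin{equation}\label{gdist}
g(U)=\tfrac12\sum_iq_i|U^*e_i-e_i|^2\asymp\mathrm{dist}(U,SO(d-r))^2 .
\end{equation}
This gives the first two bounds, and $|\nabla J|^2\le Cg$. Since $J$ is smooth and non-negative, we also have $|\nabla J|^2\le CJ$. The last bound follows because $\max(g,J)\ge c$.

(ii) Left multiplication by $\sigma_n\sigma_d$ changes $g$ by at most $2q_n$, which proves the first claim. If $J(U)=0$, there is a unit vector $u$ in the range of $Q$ with $U_{[r]}u=-u$, and hence $Uu=-u$. The rotation $U'=\sigma_d(U+2uu^*)$ satisfies $U'e_d=\sigma_dUe_d$ and $g(U')=g(U)-2u\cdot Qu$. This proves the second claim.

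(iii) Suppose that $g(U)=g_*(Ue_d)$ and $J(U)=0$. By (ii) this forces $r=n$. The matrix $\sigma_d+U$ is singular, because $\det(\sigma_dU)=-1$. Expanding determinants in the last diagonal entry, we get
\begin{equation}\label{Jn}
J(U)=2^{-d}\det(I+U)=\prod_l\cos^2(\varphi_l/2)\qquad\text{when }r=n,
\end{equation}
where the $\varphi_l$ are the rotation angles of $U$. If $\ker(I+U)$ contained two orthonormal vectors $u_1,u_2$ orthogonal to $e_d$, then $U+2u_1u_1^*+2u_2u_2^*$ would lie in the same fibre and have a smaller value of $g$. So exactly one angle equals $\pi$. The Hessian of $J$ at $U$ is then non-negative and non-zero, and $\cD J(U)>0$.

By compactness, for $\eta_0$ small we have $\cD J\ge\eta_0$ on $\mathcal U\cap\{J\le\eta_0\}$. On $\{J>\eta_0\}$ we use (i) and take $C_1$ large.

(iv) The first claim holds because $g$ is Lipschitz. If $r<n$, then by (ii) $J\ge c$ on $\mathcal U$ for $\eta_0$ small. The complement of $\mathcal U$ has exponentially small relative weight, so $\Psi_\rho\asymp\Phi_\rho$.

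The fibre over $e_d$ is $SO(n)$, in which the zero set of $g$ has codimension $2\nu-r/2$. The last claim at $\theta=e_d$ follows from \eqref{gdist} and $1-J\le Cg$. The other fibres considered are translates of this one by rotations of size $O(\rho^{-1/2})$, and $\sqrt g$ is Lipschitz, so the same estimate holds on them.
\end{proof}

\subsection{Forward and backward barriers}

We have $\cA D_{ij}=0$ for $i<j\le n$, and $\Delta\cA=\cA\sum_{i\le n}D_{id}^2$. Moreover
$$
\sum_{i\le n}(D_{id}g)^2=|QUe_d|^2,\qquad\sum_{i\le n}D_{id}^2g=\tr Q-g .
$$
Let $\chi(s,U)$ be smooth and positive. We expand $\cH_s\cA[e^{-\rho_sg}\chi]$ and add the vanishing terms $\cA D_{ij}(e^{-\rho_sg}D_{ij}\chi)$, $i<j\le n$. This gives
\begin{equation}\label{lift}
\begin{gathered}
(\cH_s\mp\partial_s)\,\cA[e^{-\rho_sg}\chi]=\cA[e^{-\rho_sg}\chi\,\cR_\mp],\\
\chi\cR_\mp=\cD\chi-\rho_s\nabla g\cdot\nabla\chi+(\tfrac12\mp\kappa)\rho_sg\chi\mp\partial_s\chi .
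\end{gathered}
\end{equation}
Note that $\frac12-\kappa=-p$ and $\frac12+\kappa=p+1$. Put $\Gamma=\frac12\cD(J^2)-J\cD J$, so that $0\le\Gamma\le CgJ$. Below, $R_0$ is a large constant. The integral of $1/\rho_s$ over $\{s:\rho_s\ge1\}$ is at most $1/\kappa$. This is what makes the estimates uniform in time.

\begin{lem}\label{forward}
The forward solution with $\psi_0=\Psi_\rho$ satisfies $\psi_s\asymp e^{-p\nu s}\Psi_{\rho_s}$ as long as $\rho_s\ge R_0$.
\end{lem}

\begin{proof}
Take $\chi=e^{-p\nu s}(J+\epsilon)^pe^{\gamma J/\rho_s}$, where $\epsilon=\alpha/\rho_s$ and $\alpha>0$, $\gamma\ge0$ are constants. Then $\cA[e^{-\rho_sg}\chi]\asymp e^{-p\nu s}\Psi_{\rho_s}$. By Lemma \ref{geom}(i),
$$
\cR_-=\frac p{J+\epsilon}\Big[\cD J+\nu J+\frac{(p-1)\Gamma}{J+\epsilon}-\alpha g+(\nu-\kappa)\epsilon\Big]+\gamma gJ+O(1/\rho_s).
$$
Since $\epsilon=\epsilon J+O(\epsilon g)$, the last term in the bracket can be replaced by $O(\epsilon g)$.

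For $\alpha$ large and $\gamma=0$ we obtain $\cR_-\le C/\rho_s$. For $\alpha=c_1/2$ and $\gamma=pC_1$, Lemma \ref{geom}(iii) and $p\ge1$ give $\cR_-\ge-C/\rho_s$ on $\mathcal U$. Outside $\mathcal U$ we have $|\cR_-|\le C\rho_s$, and by Lemma \ref{geom}(iv) the relative contribution of this set to \eqref{lift} is exponentially small.

After multiplication by the bounded factors $\exp(\pm C\int_0^sdu/\rho_u)$, we thus have a supersolution and a subsolution, both comparable to $e^{-p\nu s}\Psi_{\rho_s}$. The maximum principle concludes the proof.
\end{proof}

We write $\check F(\theta)=F(-\theta)$.

\begin{lem}\label{backward}
Fix $\eta\in(0,q_r)$ and suppose that $\rho_{t_1}\ge R_0$. Put $F_s=e^{-(p+1)\nu s}\Phi_{\rho_s}$. The backward solution with $\phi_{t_1}=F_{t_1}$ satisfies, on $[0,t_1]$,
$$
cF_s-\varepsilon\check F_s\le\phi_s\le CF_s+\varepsilon\check F_s,\qquad\varepsilon=Ce^{-(2q_r-\eta)\rho_{t_1}} .
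$$
\end{lem}

\begin{proof}
By Lemma \ref{geom}(ii) and compactness, there is $\eta_1>0$ such that $J(U)<\eta_1$ implies $g(U)\ge g_*(-Ue_d)+2q_r-\eta/2$. Let $\chi_0$ be smooth and positive on $[0,1]$, with $\chi_0(J)=J^{-p-1}$ for $J\ge\eta_1$. Take $\chi=e^{-(p+1)\nu s}\chi_0(J)e^{\gamma J/\rho_s}$. On $\{J\ge\eta_1\}$,
$$
\cR_+=-(p+1)\frac{\cD J+\nu J}J+(p+1)(p+2)\frac\Gamma{J^2}+\gamma gJ+O(1/\rho_s).
$$
The first two terms are $O(g)$. Hence $\cR_+\le C/\rho_s$ if $-\gamma$ is large, and $\cR_+\ge-C/\rho_s$ if $\gamma$ is large. On $\{J<\eta_1\}$ we have $|\cR_+|\le C\rho_s$, so this set contributes at most $Ce^{-(2q_r-\eta)\rho_s}\check F_s$ to \eqref{lift}.

Multiplying by bounded functions of time, we obtain $F^+,F^-\asymp F$ with
$$
\pm(\cH_s+\partial_s)F^\pm_s\le Ce^{-(2q_r-\eta)\rho_s}\check F_s .
$$
Also $\int_0^{t_1}e^{-(2q_r-\eta)\rho_s}ds\le Ce^{-(2q_r-\eta)\rho_{t_1}}$. The maximum principle, applied with $F^++\check F^+$, shows that the backward evolution of $F_u+\check F_u$ from time $u$ to time $s$ is at most $C(F_s+\check F_s)$. Duhamel's formula for $F^+$ and $F^-$ now gives the result.
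\end{proof}

\subsection{Proof of the kernel estimate}

The next lemma shows that bridges spend most of their time near the zeros of the potential.

\begin{lem}\label{conc}
Let $t\ge t_0$, $R=\rho_t\ge R_0$ and $\cI=[t-t_0,t-t_0/2]$. If $u,w\ge0$ are forward and backward solutions on $\cI$, then
$$
\int_\cI\int|Q\omega|^2u_s(\omega)w_s(\omega)\,d\omega\,ds\le\frac CR\langle u,w\rangle .
$$
\end{lem}

\begin{proof}
On $\cI$ we have $\rho_s\asymp R$. The Gaussian lower bound for the heat kernel gives $k_\rho(s,\cdot\,;s+1/R,\cdot)\ge e^{-CR}$. For $s<s'$ in $\cI$, Lemma \ref{forward} gives
$$
\iint k_\rho(s,\cdot\,;s',\cdot)\ge\int\psi_{s'}\big/\sup\psi_s\ge e^{-CR}.
$$
By the Chapman--Kolmogorov equation, the kernel between the endpoints of $\cI$ is at least $e^{-CR}$ everywhere.

Let $(\omega_s)$ be any Brownian bridge on the sphere over $\cI$, and $\mathcal V=\frac12\int_\cI\rho_s^2|Q\omega_s|^2ds$. We have shown that $\E[e^{-\mathcal V}]\ge e^{-CR}$. By Jensen's inequality,
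$$
\E[\mathcal Ve^{-\mathcal V}]\big/\E[e^{-\mathcal V}]\le-\ln\E[e^{-\mathcal V}]\le CR .
$$
This is the claim when $u$ and $w$ start from Dirac masses at the two ends of $\cI$. The general case follows by integration.
\end{proof}

\begin{lem}\label{aver}
Let a rotation group $\mathbb G$ act on a compact manifold, and let $\Delta_{\mathbb G}$ be the Casimir operator of the action. Let $\mathcal L_s$ be a $\mathbb G$-invariant diffusion generator with an invariant potential. Over a time at least $t_0$, the kernel of $\frac12\Delta_{\mathbb G}+\mathcal L_s$ is comparable to its average over $\mathbb G$, with constants depending only on $\mathbb G$ and $t_0$.
\end{lem}

\begin{proof}
The two operators commute. The kernel is thus a positive measure convolved with the heat kernel of $\mathbb G$, and the latter is comparable to $1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{kernel}]
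{\it Step 1: $R=\rho_t\ge R_0$ and $r=n$.} Let $t_1=t-t_0/2$, so that $\rho_s\ge e^{\kappa t_0/2}R$ for $s\le t_1$. Choose $\eta$ with $(2q_r-\eta)e^{\kappa t_0/2}>2q_r$, and let $\psi,\phi$ be given by Lemmas \ref{forward} and \ref{backward}. We write $\varepsilon$ for any quantity which is $O(e^{-(2q_r+c)R})$. The error in Lemma \ref{backward} is of this kind.

Put $u_s=k_\rho(0,\theta;s,\cdot)$, $w_s=k_\rho(s,\cdot\,;t,\theta')$, $\phi^\pm=\phi(\pm\,\cdot)$ and $\psi^\pm=\psi(\pm\,\cdot)$. Let
$$
\mathsf u_\pm=\langle u,\phi^\pm\rangle=\phi_0(\pm\theta),\qquad
\mathsf w_\pm=\langle\psi^\pm,w\rangle=\psi_t(\pm\theta').
$$
By Lemma \ref{geom}(ii) and (iv), $\mathsf w_\mp\le CR^Ce^{2q_nR}\mathsf w_\pm$. Hence
\begin{equation}\label{absorb}
\varepsilon\,\mathsf w_\mp=o(\mathsf w_\pm)\qquad\text{uniformly as }R\to\infty .
\end{equation}

Let $\cW=\{\omega:|Q\omega|^2\le L/R\}$, with $L$ a large constant. Its measure is $|\cW|\asymp R^{-r/2}$, and it has two components $\cW^\pm$ around $\pm e_d$. Put
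$$
\bar\phi=e^{-(p+1)\nu t}R^{-\nu+r/4},\qquad\bar\psi=e^{-p\nu t}R^{-\nu+r/4},\qquad\text{so that}\quad\bar\phi\,\bar\psi\,|\cW|\asymp\rho^{-2\nu}.
$$
By \eqref{Jn}, $J$ vanishes on the fibre over $-e_d$, so $g_*(-e_d)\ge2q_n$. For $s\in\cI$, Lemmas \ref{geom}(iv), \ref{forward} and \ref{backward} therefore give
\begin{equation}\label{wells}
\phi_s^\pm\asymp\bar\phi,\quad\psi_s^\pm\asymp\bar\psi\quad\text{on }\cW^\pm,\qquad
\phi_s^\pm\le\varepsilon\bar\phi,\quad\psi_s^\pm\le\varepsilon\bar\psi\quad\text{on }\cW^\mp .
\end{equation}

Call a time of $\cI$ good if $\cW$ carries at least half of each of the five integrals $\langle u,w\rangle$, $\langle u,\phi^\pm\rangle$, $\langle\psi^\pm,w\rangle$. By Lemma \ref{conc}, the other times have measure at most $C/L$. For $L$ and then $R_0$ large, we can choose $s$ such that $s$ and $s\pm1/R$ are good and $s\pm2/R\in\cI$.

At distance $O(R^{-1/2})$ from $\pm e_d$ the potential is $O(R)$. After scaling, the Harnack inequality gives
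$$
c\sup_{\cW^\pm}u_{s-1/R}\le u_s(\omega)\le C\inf_{\cW^\pm}u_{s+1/R},\qquad\omega\in\cW^\pm .
$$
We compute $\mathsf u_\pm$ at the times $s-1/R$ and $s+1/R$ and use \eqref{wells}. This yields
$$
c\,\mathsf u_\pm-\varepsilon\,\mathsf u_\mp\le\bar\phi\,|\cW|\,u_s\le C\mathsf u_\pm\qquad\text{on }\cW^\pm .
$$
The same argument for $w$, together with \eqref{absorb}, gives $\bar\psi\,|\cW|\,w_s\asymp\mathsf w_\pm$ on $\cW^\pm$. Since $s$ is good,
$$
k_\rho(0,\theta;t,\theta')\asymp\int_\cW u_sw_s\asymp\rho^{2\nu}\sum_\pm\mathsf u_\pm\mathsf w_\pm\asymp\rho^{2\nu}\sum_\pm\Phi_\rho(\pm\theta)\,\mathsf w_\pm .
$$
In the last two comparisons the errors are absorbed by \eqref{absorb}. Finally $\mathsf w_\pm\asymp e^{-p\nu t}\Psi_{\rho_t}(\pm\theta')$ and $e^{-p\nu t}=(\rho_t/\rho)^{\nu d/(d+1)}$.

{\it Step 2: $R=\rho_t\ge R_0$ and $r<n$.} By Lemma \ref{aver} we may replace $u$ and $w$ by their averages over $SO(d-r)$. This does not change $\mathsf u_+=\mathsf u_-$ or $\mathsf w_+=\mathsf w_-$. Every point of $\cW$ is moved by this group to distance $O(R^{-1/2})$ from $e_d$. Hence $\phi_s\asymp\bar\phi$, $\psi_s\asymp\bar\psi$ and the Harnack inequality hold on the whole of $\cW$. Step 1 applies with this single well and no error terms.

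{\it Step 3: $\rho_t<R_0$.} If $\rho\le e^{\kappa t_0}R_0$, the potential has a bounded time integral and both sides are of order one. Otherwise let $t_*\in[t_0,t]$ satisfy $\rho_{t_*}=R_0$. The estimate holds at time $t_*$, where $\Psi_{R_0}\asymp1$. The potential has a bounded integral over $[t_*,t]$, so both sides change only by bounded factors between $t_*$ and $t$.
\end{proof}

\section{The Maxwellian case}

In this section $h\equiv1$, $t\ge t_0$, $S=S_t$ and $y=e^{nt/2}v$. We first reduce $f_x(t,v)$ to an integral over $SO(d)$, and then evaluate that integral.

\subsection{Reduction to the rotation group}

Call a positive function $F$ on $\R^d$ {\it moderate} if $F(\xi+\eta)\le Ce^{C|\eta|}F(\xi)$ for all $\xi,\eta$. The functions $N_t(|\xi|)$, $\Phi_{|\xi|}(\hat\xi)$ and $\Psi_{e^{-\kappa t}|\xi|}(\hat\xi)$ are moderate, uniformly in $t$. This is clear for the first. For the other two, the fibres over the directions of $\xi$ and $\xi+\eta$ differ by a rotation of size at most $C(1+|\eta|)/(1+|\xi|)$, and $g,J$ are Lipschitz. For $|\xi|=|\xi'|=\rho$, put
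$$
\cK(\xi,\xi')=N_t(\rho)\sum_\pm\Phi_\rho(\pm\hat\xi)\,\Psi_{\rho_t}(\pm\hat\xi').
$$

\begin{prop}\label{reduc}
We have
$$
f_x(t,v)\asymp\int_{SO(d)}e^{-|y-Ux|^2/(2S)}\,\cK\Big(\frac{U^*y-x}S,\frac{y-Ux}S\Big)\,dU .
$$
\end{prop}

\begin{proof}
The martingales $\cM$ and $\cN$ are jointly Gaussian. They are independent because $Y$ is centered, and $Z$ is a Brownian motion on $SO(d)$. By Lemmas \ref{cov} and \ref{fact}, given $Z$, the vector $e^{nt/2}\tilde X_t$ is Gaussian with mean $x$ and covariance
$$
\int_0^te^{ns}Z_s^*\Lambda_sZ_s\,ds=SI-K,\qquad K=\int_0^te^{-2\kappa s}Z_s^*Q^2Z_s\,ds .
$$
Here $\|K\|\le1$, and $SI-K\asymp e^{nt}I$. With $\xi=(Z_t^*y-x)/S$, we obtain
\begin{equation}\label{mixture}
f_x(t,v)=\E\Big[\frac{e^{dnt/2}}{\det(2\pi(SI-K))^{1/2}}\;e^{-\frac12\left(S|\xi|^2+\xi\cdot K\xi+K\xi\cdot(SI-K)^{-1}K\xi\right)}\Big].
\end{equation}
The fraction is comparable to $1$.

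For a fixed vector $\xi$, the process $Z_s\hat\xi$ is a Brownian motion on the sphere. Moreover $\xi\cdot K\xi=\int_0^t\rho_s^2|QZ_s\hat\xi|^2ds$, with $\rho=|\xi|$. This potential is invariant under right multiplication by the stabilizer of $\hat\xi$, and the density of $Z_t$ is comparable to $1$. Lemma \ref{aver} and Proposition \ref{kernel} thus give, for all $\xi$ and $U$,
\begin{equation}\label{bridge}
\E\big[e^{-\frac12\xi\cdot K\xi}\,\big|\,Z_t=U\big]\asymp e^{-\frac12\tr Q\int_0^t\rho_sds}\,k_\rho(0,\hat\xi;t,U\hat\xi)\asymp\cK(\xi,U\xi).
\end{equation}
Dropping the third term in the exponent of \eqref{mixture}, we get the upper bound.

Let $\tilde\E$ be the expectation for the bridge law weighted by $e^{-\xi\cdot K\xi/2}$ and normalized. We apply \eqref{bridge} at $\xi$ and $\xi+\eta$. By moderation, $\tilde\E[e^{-\eta\cdot K\xi}]\le C$ for $|\eta|\le1$. Hence $\tilde\E[|K\xi|^2]\le C$. By Jensen's inequality, the third term costs only a constant factor, which proves the lower bound.
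\end{proof}

\subsection{Two Laplace estimates}

Let $\mathbf m_\xi$ be the probability measure on $\mathbb S^n$ proportional to $e^{\xi\cdot\omega}d\omega$. Recall that
\begin{equation}\label{vmf}
\int e^{\xi\cdot\omega}d\omega\asymp e^{|\xi|}(1+|\xi|)^{-n/2}.
\end{equation}

\begin{lem}\label{laplace}
Let $F_1,F_2$ be moderate, and write $|y|-|x|=\varsigma S\rho$ with $\rho\ge0$ and $\varsigma=\pm1$. Then
\begin{multline*}
\int e^{-|y-Ux|^2/(2S)}F_1\Big(\frac{U^*y-x}S\Big)F_2\Big(\frac{y-Ux}S\Big)dU\\
\asymp\frac{e^{-S\rho^2/2}}{(1+|x||y|/S)^{n/2}}\int F_1(\varsigma\rho\omega)\,\mathbf m_{\rho x}(d\omega)\int F_2(\varsigma\rho\omega)\,\mathbf m_{\rho y}(d\omega).
\end{multline*}
\end{lem}

\begin{proof}
Since $S\ge c$, scaling reduces the claim to $S=1$. By symmetry we may assume $\varsigma=1$. Under $\mathbf m_{\rho z}$, the variable $\sqrt{\rho|z|}\,|\omega-\hat z|$ has uniformly Gaussian tails. Therefore
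\begin{equation}\label{freeze}
\int F_i(\rho\omega)\,\mathbf m_{\rho z}(d\omega)\asymp F_i(\rho\hat z)\qquad\text{if }\rho\le|z| .
\end{equation}
This applies in particular to $z=y$.

Put $\omega=U^*\hat y$, which is uniform on the sphere, and $\zeta=|x|(\omega-\hat x)$. Then
$$
U^*y-x=\rho\omega+\zeta,\qquad|y-Ux-\rho\hat y|=|\zeta|,\qquad|y-Ux|^2=\rho^2+2\rho(|x|-x\cdot\omega)+|\zeta|^2 .
$$
The left side of the claim is thus $e^{-\rho^2/2}F_2(\rho\hat y)$ times
$$
\int F_1(\rho\omega)\,e^{-\rho(|x|-x\cdot\omega)}\,e^{-|\zeta|^2/2+O(1+|\zeta|)}\,d\omega .
$$
If $x\ne0$ and $\beta=\rho/|x|$, the product of the first two factors is
\begin{equation}\label{two}
F_1(\rho\hat x)\exp\big(-\tfrac12\beta|\zeta|^2+O(1+\beta|\zeta|)\big).
\end{equation}

If $\rho<|x|$, the integral is therefore comparable to $F_1(\rho\hat x)(1+|x|)^{-n}$. We conclude by \eqref{freeze}, since $|y|\asymp|x|$.

If $\rho\ge|x|$, we claim that the third factor can be removed. This is clear for $|x|\le1$, because then $|\zeta|\le2$. For $|x|>1$ the factor is bounded above. Since $\beta\ge1$, the set $\{|\zeta|\le C\}$ carries at least half of the mass of \eqref{two} for $C$ large, and on that set the factor is bounded below. We conclude by \eqref{vmf}, since $|y|\asymp\rho$.
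\end{proof}

\begin{lem}\label{fisher}
For $\rho\ge0$ and $z\in\R^d$,
$$
\int\Phi_\rho\,d\mathbf m_{\rho z}\asymp A(\rho,z),\qquad\int\Psi_\rho\,d\mathbf m_{\rho z}\asymp A(\rho,z)B(\rho,z)^p .
$$
\end{lem}

\begin{proof}
{\it Step 1: the first estimate.} The matrix $Q_z=Q+e_dz^*$ satisfies $Q_z^*Q_z=Q^2+zz^*$ and $\det Q_z=q_1\cdots q_nz_d$. So there is $U_*\in SO(d)$ such that $P=U_*Q_z$ is symmetric with eigenvalues $\mu_1,\dots,\mu_d$. Let $(\omega_j)$ be a corresponding orthonormal eigenbasis. Write $U=e^\Xi U_*$, with $\Xi$ antisymmetric and $\|\Xi\|\le\pi$. Then
$$
z\cdot Ue_d-g(U)=\tr P-\tr Q-\tr P(I-e^\Xi).
$$
Let $\varphi_l$ be the angles of $e^\Xi$, and $\Pi_l$ the projections on its planes of rotation. Since $\tr P\Pi_l\ge\mu_n+\mu_d\ge0$,
$$
\tr P(I-e^\Xi)=\sum_l(1-\cos\varphi_l)\tr P\Pi_l\asymp\tr P\Xi^*\Xi=\sum_{i<j}(\mu_i+\mu_j)\,\Xi_{ij}^2,
$$
the entries being taken in the basis $(\omega_j)$.

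Put $\tau_{ij}=(1+\rho\mu_i+\rho\mu_j)^{-1}$. In the coordinates $\Xi$, the measure $e^{-\rho\tr P(I-e^\Xi)}dU$ has density at most $C\exp(-c\sum\Xi_{ij}^2/\tau_{ij})$. The density is at least $c$ on the box $\{|\Xi_{ij}|\le c\sqrt{\tau_{ij}}\}$. The total mass is thus comparable to $\prod\sqrt{\tau_{ij}}$. With \eqref{vmf}, this proves the first estimate.

If $r<n$, then $\mu_d=0$, $B=1$ and $\Psi_\rho\asymp\Phi_\rho$. If $\rho\le1$, then $B\asymp1$ and again $\Psi_\rho\asymp\Phi_\rho$. So let $r=n$ and $\rho\ge1$. We must show that the mean of $(J+1/\rho)^p$ for the above measure is comparable to $B^p$. The constants below are locally uniform in $q_1,\dots,q_n>0$. By continuity we may assume that the $q_i$ are distinct and that no $z_i$ vanishes. The eigenvalues then interlace strictly:
$$
\mu_1>q_1>\mu_2>\dots>\mu_n>q_n>|\mu_d|>0 .
$$

{\it Step 2: the value of $J$ at $U_*$.} Since $PU_*(I-e_de_d^*)=Q$, we have $2^nJ(U_*)=\det(P+Q)/\det P$. The $i$-th coordinates of $\omega_j$ and $(P+Q)\omega_j$ are
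$$
\frac{z_i\,(z\cdot\omega_j)}{\mu_j^2-q_i^2}\qquad\text{and}\qquad\frac{z_i\,(z\cdot\omega_j)}{\mu_j-q_i}.
$$
Hence $\det(P+Q)$ is a quotient of two Cauchy determinants, and
\begin{equation}\label{cauchy}
J(U_*)=c_Q\,\frac{\prod_{i\le n,\,j\le d}(q_i+\mu_j)}{\prod_{i<j\le d}(\mu_i+\mu_j)},\qquad c_Q=2^{-n}\prod_{i<j\le d}(q_i+q_j)^{-1}.
\end{equation}

{\it Step 3: the fluctuations of $J$.} Suppose first that the only non-zero entries of $\Xi$ above the diagonal are $\xi_k=\Xi_{kd}$. The matrices $e^\Xi$ and $U_*$ are the Cayley transforms of $T=\tan(|\xi|/2)\,\Xi/|\xi|$ and of an antisymmetric matrix $T_*$. Therefore
$$
I+e^\Xi U_*=2(I-T)^{-1}(I+TT_*)(I-T_*)^{-1}.
$$
As $T$ has rank two, $\det(I+TT_*)=(1+\frac12\tr TT_*)^2$. By \eqref{Jn}, there are real numbers $j_k$ such that
$$
\sqrt{J(e^\Xi U_*)}=\Big|j_0\cos\frac{|\xi|}2+\sin\frac{|\xi|}2\sum_{k\le n}j_k\frac{\xi_k}{|\xi|}\Big|,\qquad j_0=\sqrt{J(U_*)} .
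$$
Taking $\xi=\pi e_k$ and repeating Step 2, we see that $j_k^2$ is given by \eqref{cauchy} with the signs of $\mu_k$ and $\mu_d$ reversed.

For general $\Xi$ the same formula holds with an error $O(\max_{i,j\le n}|\Xi_{ij}|)$, because $\sqrt J$ is Lipschitz. For these indices $\tau_{ij}\le C/\rho$. It follows that the mean of $(J+1/\rho)^p$ is comparable to $\tilde B^p$, where
$$
\tilde B=j_0^2+\sum_{k\le n}j_k^2\,\tau_{kd}+\frac1\rho .
$$
The upper bound comes from the Gaussian bound of Step 1. For the lower bound, we restrict to the part of the box where each $\xi_k$ has the sign of $j_k$ and is comparable to $\sqrt{\tau_{kd}}$ in size.

{\it Step 4: comparison of $\tilde B$ with $B$.} Write
$$
\cP(s)=\prod_{i\le n}\frac{q_i+s}{\mu_i+s}=1-\sum_{k\le n}\frac{\gamma_k}{\mu_k+s}.
$$
By interlacing, $\gamma_k>0$ and $\sum\gamma_k=\sum_{i\le n}(\mu_i-q_i)\le\mu_1$. Also $\cP(s)\ge(q_n+s)/(\mu_1+s)$ for $s>-q_n$. Since $\mu_2,\dots,\mu_n\asymp1$, we get
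$$
B\asymp\mu_1\cP(\mu_d+1/\rho)\ge c/\rho .
$$
Let $\Theta=\prod_{i,j\le n}(q_i+\mu_j)\big/\prod_{i<j\le n}(\mu_i+\mu_j)\asymp\mu_1$. Let $\Theta_k$ be the same expression with $\mu_k$ replaced by $-\mu_d$. Formula \eqref{cauchy} reads
$$
j_0^2=c_Q\,\Theta\,\cP(\mu_d),\qquad j_k^2=c_Q\,\Theta_k\,\frac{\gamma_k}{\mu_k+\mu_d}.
$$

If $\mu_d>0$, then $j_0$, $\tilde B$ and $B$ are all comparable to $1$. Let $\mu_d<0$. Then $\Theta_k\asymp\mu_1$ for $k\ge2$, and $\Theta_1\asymp1$. We may nevertheless replace $\Theta_1$ by $\mu_1$ in $\tilde B$: either $\mu_1\le2q_1$, or the term $k=1$ is $O(1/\rho)$ both before and after this change. Therefore
$$
\tilde B\asymp\mu_1\Big(\cP(\mu_d)+\sum_{k\le n}\frac{\gamma_k\,\tau_{kd}}{\mu_k+\mu_d}\Big)+\frac1\rho=\mu_1\cP\Big(\mu_d+\frac1\rho\Big)+\frac1\rho\asymp B .
$$
This proves the second estimate.
\end{proof}

\subsection{Proof of the sharp estimate}

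\begin{proof}[Proof of Theorem \ref{main}(a)]
In Proposition \ref{reduc}, apply Lemma \ref{laplace} to each of the two terms, with $F_1(\xi)=N_t(|\xi|)\Phi_{|\xi|}(\pm\hat\xi)$ and $F_2(\xi)=\Psi_{e^{-\kappa t}|\xi|}(\pm\hat\xi)$. The sign $\varsigma$ disappears in the sum, and we obtain
$$
f_x(t,v)\asymp\frac{e^{-S\rho^2/2}N_t(\rho)}{(1+|x||y|/S)^{n/2}}\sum_\pm\int\Phi_\rho\,d\mathbf m_{\pm\rho x}\int\Psi_{\rho_t}\,d\mathbf m_{\pm\rho y}.
$$
Since $\rho y=\rho_te^{dt}v$, Lemma \ref{fisher} gives \eqref{G}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{logc}]
Put $\zeta=y/S$ and $F(\zeta)=f(t,v)e^{S|\zeta|^2/2}$. Note that $S|\zeta|^2=|v|^2/T_t$. By \eqref{mixture}, $F$ is a mixture of exponentials of real quadratic polynomials in $\zeta$, whose quadratic parts are uniformly bounded. Hence $F$ is entire, and $|F(\zeta+i\eta)|\le e^{C|\eta|^2}F(\zeta)$ for real $\zeta,\eta$. By Proposition \ref{reduc},
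$$
F(\zeta)\asymp\iint e^{\zeta\cdot Ux-|x|^2/(2S)}\,\cK(U^*\zeta-x/S,\ \zeta-Ux/S)\,dU\,P_0(dx).
$$
As $P_0$ has compact support, $F$ is moderate, uniformly in $t\ge t_0$. Cauchy's inequalities give $|\nabla^kF|\le C_kF$, and so $|\nabla^k\ln F|\le C_k'$. It remains to note that $\zeta=e^{-nt/2}v/T_t$, with $T_t\asymp1$ and $T_t\to1/d$.
\end{proof}

\section{The general case}

We now prove Theorem \ref{main}(b). The constants depend only on $d$, $m$, $M$ and $\|\nabla b\|_\infty$. Let $u$ be a unit eigenvector of $\Lambda_0$ for the eigenvalue $\lambda$, and let $z^\perp$ be the projection of $z$ on $u^\perp$. Since $\tr\Sigma_0=1$, the other eigenvalues of $\Lambda_0$ lie in $[\frac12,1]$.

\subsection{The adapted sets}

\begin{lem}\label{boxes}
\begin{itemize}
\item[\rm(i)] If $v\in\cB_\ell(z)$, then $z\in\cB_{C\ell}(v)$ and $\cB_\ell(v)\subset\cB_{C\ell}(z)$. Moreover $\vartheta_s(v)\in\cB_{C\ell}(\vartheta_s(z))$ for $|s|\le\ell\wedge1$.
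\item[\rm(ii)] For $\tau\le1$ and fixed $L\ge1$, the volume of $\cB_{L\sqrt\tau}(z)$ is comparable to $V(\tau,z)$.
\item[\rm(iii)] Let $\tau\le1$. Then $V(\tau,\vartheta_s(z))\asymp V(\tau,z)$ for $|s|\le1$. If $v\in\cB_\ell(z)$ and $\ell\ge\sqrt\tau$, then $V(\tau,z)\le C(\ell/\sqrt\tau)^d\,V(\tau,v)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) We have $\ell(\ell\wedge1)\mathbb B\subset\cE_\ell\subset2\ell\mathbb B$. Hence $U\cE_\ell\subset5\cE_\ell\subset\cE_{5\ell}$ when $\|U-I\|\le\ell$, which gives the first two claims. The flow commutes with rotations and satisfies
\begin{equation}\label{flow}
|\vartheta_s(z+w)-\vartheta_s(z)-w|\le C|s||w|,\qquad|s|\le1 .
\end{equation}
This gives the third claim.

(ii) Put $\ell=\sqrt\tau$, and let first $|z|\ge1$. We have $0\le|z+w|-|z|-\hat z\cdot w\le|w|^2$. So the norms of the points of the set fill an interval of length comparable to $\ell(\hat z\cdot\Lambda_0\hat z+\ell^2)^{1/2}$, and a fixed proportion of it lies above $|z|$. The section by each of the corresponding spheres contains a cap of angular radius $c\ell$, and has diameter at most $C\ell|z|$. The claim follows in polar coordinates.

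Let now $|z|\le1$. The points $v$ of the set satisfy $|v-z|\le C\ell$ and $|(v-z)\cdot u|\le C\ell(\sqrt\lambda+\ell+|z^\perp|)$, which gives the upper bound. Conversely, the set contains $Uz+\frac15\cE_\ell$ whenever $\|U-I\|\le\ell$. Its volume is thus at least $c\ell^d(\sqrt\lambda+\ell)$. Rotations in the plane of $u$ and $z^\perp$ move $Uz\cdot u$ through an interval of length $c\ell|z^\perp|$. So the volume is also at least $c\ell^d|z^\perp|$.

(iii) The vector $\vartheta_s(z)$ is a multiple of $z$ by a factor comparable to $1$. For the second claim, $||v|-|z||\le2\ell$, and the images of $v$ and $z$ under $z\mapsto z/\sqrt{1+|z|^2}$ are within $3\ell$ of each other.
\end{proof}

\subsection{A tail estimate and a Harnack inequality}

\begin{lem}\label{tail}
For all $t,\ell>0$, $\ \Pb\{X_t\notin\cB_\ell(\vartheta_t(x))\}\le C\exp(-c\ell^2/(t\wedge1))$.
\end{lem}

\begin{proof}
We have $-n\bar h_sX_s=\bar b(s,X_s)-n\int_0^1H_sY_s\,d\alpha=b(X_s)+O(1)$. With $\tilde\cN=-\int Z^*d\cN$, equation \eqref{tildeX} becomes
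\begin{equation}\label{pert}
d\tilde X_s=d\tilde\cN_s+\tfrac12b(\tilde X_s)\,ds+O(1)\,ds .
\end{equation}

Let $t\le1$. We may assume $\ell\ge\sqrt t$. The process $Z$ has bounded drift and diffusion coefficients. By the exponential martingale inequality, $\sup_{s\le t}\|Z_s-I\|\le\ell$ outside an event of probability $Ce^{-c\ell^2/t}$. Until $\|Z_s-I\|$ exceeds $\ell$, Lemmas \ref{cov} and \ref{fact} give
$$
d\langle\tilde\cN\rangle_s\le MZ_s^*\Lambda_sZ_s\,ds\le C\big(\Lambda_0+(\ell\wedge1)^2I\big)\,ds .
$$
So $\tilde\cN_s\in\cE_\ell$ for all $s\le t$, outside another such event. By \eqref{pert} and Gronwall's lemma, we then have
$$
|\tilde X_t-\vartheta_t(x)-\tilde\cN_t|\le Ct(1+\ell)\le C\ell(\ell\wedge1).
$$
Thus $X_t\in\cB_{C\ell}(\vartheta_t(x))$, which proves the claim for $t\le1$.

Let $t>1$. Since $\delta(z,v)\le2+||v|-|z||$, it suffices to estimate $|X_t|-|\vartheta_t(x)|$. Write $|\vartheta_s(z)|=\varphi_s(|z|)$. This one-dimensional flow satisfies
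$$
0\le\varphi_s'(\varrho)=\frac{h(\varphi_s(\varrho)^2)\,\varphi_s(\varrho)}{h(\varrho^2)\,\varrho}\le\frac Mm\,e^{-nms/2}.
$$
Take a grid $(s_k)$ of $[0,t]$ with steps in $[\frac12,1]$, and put $\eta_k=|X_{s_k}|-\varphi_{s_k-s_{k-1}}(|X_{s_{k-1}}|)$. By \eqref{pert} and Gronwall's lemma, $\E[e^{c\eta_k^2}]\le C$. A telescoping sum gives
$$
\big||X_t|-\varphi_t(|x|)\big|\le C\sum_ke^{-nm(t-s_k)/2}|\eta_k| .
$$
By Jensen's inequality the right side has Gaussian tails, uniformly in $t$.
\end{proof}

\begin{lem}\label{harnack}
Let $t>0$, $\Lambda=\Lambda_0+(t\wedge1)I$ and $0<\epsilon^2\le t\wedge1$. For all $z\in\R^d$, $\|U-I\|\le\epsilon$ and $|\zeta|\le\epsilon$,
$$
f_x(t,z)\le Cf_x\big(t+\epsilon^2,\ U(\vartheta_{\epsilon^2}(z)+\Lambda^{1/2}\zeta)\big).
$$
\end{lem}

\begin{proof}
Let $(\mathsf V_k)$ be the family of divergence-free vector fields $E_{ij}v$ and $\Lambda^{1/2}e_i$, and let $\mathsf V$ be the matrix with these columns. By Lemma \ref{cov}, $\mathsf V\mathsf V^*=a_0(v)+\Lambda\asymp\bar a(s,v)$ for $s\in(t-\epsilon^2/2,t+2\epsilon^2)$. Put
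$$
\mathsf V^+=\mathsf V^*(\mathsf V\mathsf V^*)^{-1},\qquad\mathsf c=\mathsf V^+\bar a\,(\mathsf V^+)^*+I-\mathsf V^+\mathsf V .
$$
Then $\mathsf c\asymp I$ and $\bar a=\mathsf V\mathsf c\mathsf V^*$, so that $\dv(\bar a\nabla f)=\sum_{k,l}\mathsf V_k(\mathsf c_{kl}\mathsf V_lf)$.

Let $z_s=\vartheta_{s-t}(z)$ and $F(s,U,\zeta)=f_x(s,v)$, where $v=U(z_s+\Lambda^{1/2}\zeta)$. The fields $\mathsf V_k$ lift to fields $\tilde{\mathsf V}_k$ on $SO(d)\times\R^d$. These are the right-invariant fields $E_{ij}U$ and the fields $\Lambda^{-1/2}U^*\Lambda^{1/2}e_i\cdot\nabla_\zeta$. By \eqref{fp},
$$
2\partial_sF=\sum_{k,l}\tilde{\mathsf V}_k(\mathsf c_{kl}\tilde{\mathsf V}_lF)+\Lambda^{-1/2}U^*\big(b(Uz_s)-\bar b(s,v)\big)\cdot\nabla_\zeta F-(\dv\bar b)F .
$$

Consider the domain where $U=e^\Xi$, $\|\Xi\|<2\epsilon$ and $|\zeta|<2\epsilon$. Since $\Lambda\ge\epsilon^2I$, the matrix $\Lambda^{-1/2}U^*\Lambda^{1/2}$ and its inverse are bounded there. The drift is $O(1/\epsilon)$, and $\dv\bar b$ is bounded. In the variables $((s-t)/\epsilon^2,\Xi/\epsilon,\zeta/\epsilon)$, the equation is therefore uniformly parabolic, in divergence form, with bounded coefficients. The Harnack inequality gives the result.
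\end{proof}

\subsection{Proof of the lower bound}

Let $\tau=t\wedge1$, $z=\vartheta_t(x)$, $\Lambda=\Lambda_0+\tau I$ and $s_0=t-\tau/2$. By Lemma \ref{tail}, for a large constant $L$, $X_{s_0}$ belongs to $\cB_{L\sqrt\tau}(\vartheta_{s_0}(x))$ with probability at least $\frac12$. By Lemma \ref{boxes}, this set contains a point $z_0$ with
\begin{equation}\label{seed}
f_x(s_0,z_0)\ge c/V(\tau,z).
\end{equation}
Put $\ell=\delta(z,v)+L\sqrt\tau$. At time $s$, let a pair $(U,w)$ represent the point $U(\vartheta_s(x)+w)$. Then $z_0$ at time $s_0$, and $v$ at time $t$, are represented by pairs with $\|U-I\|\le\ell$ and $w\in\cE_\ell$.

We claim that any such pair is joined to $(I,0)$ by a bounded number of the reversible moves
$$
(U,w)\to(e^\Xi U,w),\qquad(U,w)\to(U,w+U^*\Lambda^{1/2}\zeta),\qquad\|\Xi\|,\,|\zeta|\le C\ell .
$$
Indeed, $w=\Lambda^{1/2}\zeta+\gamma u$ with $|\zeta|\le C\ell$ and $|\gamma|\le\ell(\ell\wedge1)$. The first term is one move. Let $O$ be a rotation of angle $\ell\wedge1$ in a plane containing $u$. Then $\gamma u=O\eta-O^*\eta$ for some $\eta\perp u$ with $|\eta|\le\ell$. The second term is thus produced by two translations, performed at $U=O^*$ and at $U=O$. This proves the claim.

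Join the two pairs in this way, and cut each move into the same number of equal steps. We obtain a chain $(U_k,w_k)_{0\le k\le N}$ with $|w_k|\le C\ell$. Let $\epsilon^2=\tau/(2N)$, $s_k=s_0+k\epsilon^2$ and $z_k=U_k(\vartheta_{s_k}(x)+w_k)$, so that $z_N=v$. By \eqref{flow},
$$
z_{k+1}=U_{k+1}U_k^*\big(\vartheta_{\epsilon^2}(z_k)+\Lambda^{1/2}\zeta_k\big),\qquad\Lambda^{1/2}\zeta_k=U_k(w_{k+1}-w_k)+O(\epsilon^2\ell).
$$
Both $\|U_{k+1}U_k^*-I\|$ and $|\zeta_k|$ are at most $C\ell/N$. We can choose $N\asymp\ell^2/\tau$ such that $C\ell/N\le\epsilon/2$. Since $s_k\wedge1\in[\tau/2,\tau]$, Lemma \ref{harnack} applies at every step. Hence $f_x(t,v)\ge C^{-N}f_x(s_0,z_0)$, and \eqref{seed} gives the lower bound.

\subsection{Proof of the upper bound}

Apply Lemma \ref{harnack} at the point $v$ with $\epsilon^2=\tau$, and integrate over the final point. By Lemma \ref{boxes},
$$
f_x(t,v)\le\frac C{V(\tau,v)}\,\Pb\big\{X_{t+\tau}\in\cB_{\sqrt\tau}(\vartheta_\tau(v))\big\}.
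$$
If the set on the right meets $\cB_\ell(\vartheta_{t+\tau}(x))$ for some $\ell\ge\sqrt\tau$, then $\delta(z,v)\le C\ell$ by Lemma \ref{boxes}(i). By Lemma \ref{tail}, the probability is therefore at most $C\exp(-c\,\delta(z,v)^2/\tau)$. By Lemma \ref{boxes}(iii), replacing $V(\tau,v)$ by $V(\tau,z)$ costs a factor $C(1+\delta(z,v)/\sqrt\tau)^d$, which the exponential absorbs. This completes the proof of Theorem \ref{main}. \qed

\end{document}
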